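\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[On Hilbert space factors]{On Hilbert space factors of complete
metric linear spaces and groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every infinite-dimensional complete metric linear space
$X$ is homeomorphic to $X\times\ell_2$. Neither local convexity nor
separability is assumed. We also characterize the groups with a
complete invariant metric that have this property.
\end{abstract}

\maketitle

\section[Introduction]{Introduction, main results and preliminaries}

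A topological space $X$ is called {\em $\ell_2$-stable} if it is
homeomorphic to $X\times\ell_2$. Such a space absorbs many other
factors as well, among them the real line and the Hilbert cube $Q$. In
this paper $X$ will be an {\em $F$-space}, that is, a real topological
vector space whose topology is given by a complete translation
invariant metric $d$, or more generally a group with a complete
invariant metric.

For locally convex $F$-spaces (Fr\'echet spaces) the situation is
completely understood. After the early work of Klee \cite{K}, Kadec
\cite{Kad} and Anderson \cite{A1} showed that every separable
infinite-dimensional Fr\'echet space is homeomorphic to $\ell_2$, and
Toru\'nczyk \cite{T3} proved that every Fr\'echet space is
homeomorphic to a Hilbert space. All infinite-dimensional Fr\'echet
spaces are therefore $\ell_2$-stable. Stability is also a basic step
in the theory of infinite-dimensional manifolds \cite{AS}, and it was
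established by Geoghegan \cite{G} for homeomorphism groups of compact
manifolds.

Without local convexity, two general methods have been available. The
first one comes from Toru\'nczyk's characterization of Hilbert
manifolds. Dobrowolski and Toru\'nczyk \cite{DT} proved that a
separable completely metrizable group which is an absolute
neighborhood retract, and is not locally compact, is an
$\ell_2$-manifold; see \cite{BZ} for the nonseparable case. Thus a
separable infinite-dimensional $F$-space is homeomorphic to $\ell_2$
exactly when it is an absolute retract. However, Cauty \cite{C}
discovered that there are separable $F$-spaces which are not absolute
retracts. The second method is Michael's selection theorem \cite{M},
which splits off every closed locally convex subspace as a topological
factor. It shows that an $F$-space containing an infinite-dimensional
Fr\'echet space is $\ell_2$-stable. But Kalton \cite{Kal} constructed
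an infinite-dimensional quasi-Banach space with no basic sequence, and
hence with no such subspace.

This leaves the question of what survives of the Anderson--Kadec
theorem in an arbitrary infinite-dimensional $F$-space $X$. Is $X$
homeomorphic to $X\times\R^{\N}$, to $X\times Q$, or at least to
$X\times\R$? We refer to the problem lists \cite{BCZ, W} for this
circle of questions. To the best of our knowledge, none of the three
had been answered. Our main result answers all of them in the
affirmative.

\begin{thm}\label{main}
Every infinite-dimensional $F$-space $X$ is homeomorphic to
$X\times\ell_2$. In fact, for every continuous function
$\eps:X\to(0,\infty)$ there is a homeomorphism $h:X\times\ell_2\to X$
such that $d(h(x,v),x)\le\eps(x)$ for all $(x,v)$.
\end{thm}

Toru\'nczyk's factor theorem \cite{T1} states that $Z\times\ell_2$ is
homeomorphic to $\ell_2$ whenever $Z$ is a separable completely
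metrizable absolute retract. Michael's theorem \cite{M} states that an
$F$-space $X$ is homeomorphic to $(X/L)\times L$ whenever $L$ is a
closed locally convex subspace. Combining them with Theorem \ref{main},
applied to $X$, to $X/L$ and to $Y$ respectively, we obtain the
following.

\begin{cor}
An infinite-dimensional $F$-space $X$ is homeomorphic to each of the
following spaces:
\begin{enumerate}
\item $X\times Z$, for every separable completely metrizable absolute
retract $Z$, in particular $X\times\R$, $X\times Q$ and
$X\times\R^{\N}$;
\item $X/L$, for every closed separable locally convex subspace $L$ of
infinite codimension;
\item every closed subspace $Y$ of finite codimension.
\end{enumerate}
\end{cor}

The multiplication by scalars plays almost no role in the proof, and
we will obtain Theorem \ref{main} from a result about groups. A metric
on a group $G$ is {\em invariant} if all left and right translations
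are isometries. We write $e$ for the neutral element and
$|x|=d(x,e)$. For $a>0$, let $N_a$ be the set of points that can be
joined to $e$ by a path in $\{x:|x|\le a\}$.

\begin{thm}\label{groups}
For a group $G$ with a complete invariant metric $d$, the following
are equivalent:
\begin{enumerate}
\item $G$ is $\ell_2$-stable;
\item none of the sets $N_a$, $a>0$, is totally bounded;
\item for every continuous $\eps:G\to(0,\infty)$ there is a
homeomorphism $h:G\times\ell_2\to G$ such that
$d(h(x,v),x)\le\eps(x)$ for all $(x,v)$.
\end{enumerate}
In particular, if $G$ is locally connected, then it is either locally
compact or $\ell_2$-stable.
\end{thm}

We do not know whether every infinite-dimensional $F$-space is
homeomorphic to its square, nor whether Theorem \ref{groups} extends
to completely metrizable groups without an invariant metric.

Our starting point is the construction by Azagra and Montesinos
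\cite{AM} of diffeomorphisms deleting weakly compact sets from a
Banach space. They give up explicit formulas in favor of an infinite
composition which becomes stationary near each point. The composition
is steered by nested sets with empty intersection, and its building
blocks are radial maps between starlike bodies. This scheme does not
depend on convexity, and we use it here to shrink the fibers of the
projection $G\times\ell_2\to G$. Several other ideas are borrowed. The
passage from small fibers to a homeomorphism is Bing's shrinking
principle, in the form used in \cite{T3}. The plan of first
controlling the fibers over a thin closed set and then pushing
radially is due to Toru\'nczyk \cite{T2} and Edwards \cite{E}, who
work with absolute neighborhood retracts. Translation along a bounded
path without a limit goes back to Bessaga \cite{Be}, and translations
are used to make families of sets discrete in \cite{DT}. Our
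contribution is a way of carrying out this plan when continuous maps
into $G$ cannot be extended.

We now fix some terminology. Products of two metric spaces carry the
sum metric, $B(z,r)$ is an open ball, and $p$ always denotes the
projection of a product $G\times Y$ onto $G$. A {\em control function}
on a metric space is a $1$-Lipschitz function with values in $(0,1]$.
Every positive function $r$ which is locally bounded away from zero
dominates a control function, namely
$$x\mapsto\inf_y\big(\min\{1,r(y)\}+d(x,y)\big).$$
Passing to reciprocals, we see that every locally bounded function is
dominated by a continuous one. We use these two facts freely. If $f,g$
are maps into $G$ and $\eps$ is a control function on $G$, we say that
$g$ is {\em $\eps$-close} to $f$ if $d(f(m),g(m))\le\eps(f(m))$ for
every $m$ in the domain of $g$.

Let $\mathcal S$ be a family of subsets of a space $M$. A map
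$f:M\to G$ is an {\em $\mathcal S$-map} if every point of $G$ has a
neighborhood whose preimage is contained in a member of $\mathcal S$.
We say that $f$ {\em separates} two sets $E,E'\subset M$ if $f(E)$ and
$f(E')$ have disjoint closures. This is the same as being an
$\mathcal S$-map for $\mathcal S=\{M\setminus E,\,M\setminus E'\}$.

Finally, let $D$ and $S$ be the closed unit ball and the unit sphere of
$\ell_2$. The proof of Theorem \ref{groups} uses the following
classical facts; see also \cite{BP}.
\begin{enumerate}
\item[(H1)] The spaces $D$, $S$ and $\R^{\N}$ are homeomorphic to
$\ell_2$ \cite{K, A1}.
\item[(H2)] There is a homeomorphism of $\ell_2$ onto
$\ell_2\setminus\{0\}$ which is the identity on $\{\|v\|\ge1/2\}$
\cite{K}.
\item[(H3)] Every homeomorphism between two $Z$-sets of $\ell_2$
extends to a homeomorphism of $\ell_2$ \cite{A2}. (A closed set is a
$Z$-set if every continuous map from $Q$ into the space is a uniform
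limit of continuous maps which miss the set.)
\end{enumerate}

\medskip

\section[Proof]{Proof of the main result}

\medskip

The usual way of proving that a space absorbs $\ell_2$ is to exchange
the extra coordinates with remote coordinates of the space. We cannot
do this, since an $F$-space may have no nonzero continuous linear
functional. We will instead record information about the extra
coordinates by multiplying the points of $G$ by small elements that lie
far from given compact sets. In this way the boundary of $G\times D$
will be moved onto a very thin closed subset of $G\times\{0\}$. The
rest is an infinite composition which makes no use of the group
structure.

Throughout this section we write
$$M=G\times D,\qquad \partial M=G\times S.$$
The thinness that we need is the following. A closed set $A\subset G$
is {\em avoidable} if, for every closed set $C\subset A$, every
neighborhood $R$ of $A\times\{0\}$ in $G\times\ell_2$, and every
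$1$-Lipschitz function $\eps:G\to[0,1]$ which is positive on $C$, there
is a homeomorphism $j$ of $G\times\ell_2$ onto itself such that
\begin{enumerate}
\item[(a)] $d(pj(x,v),x)\le\eps(x)$ for all $(x,v)$;
\item[(b)] $j(x,v)=(x,v)$ if $v=0$ or $\eps(x)=0$;
\item[(c)] the closure of $pj\big((G\times\ell_2)\setminus R\big)$ is
disjoint from $C$.
\end{enumerate}
The first half of the proof is the following shrinking result.

\begin{prop}\label{shrinking}
Let $G$ be a complete metric space. Assume that for every control
function $\eps$ on $G$ there is a homeomorphism $h:M\to G\times\ell_2$
such that $ph$ is $\eps$-close to $p$ and
$h(\partial M)=A\times\{0\}$ for some closed avoidable set $A$. Then,
for every open cover $\mathcal V$ of $M$ and every control function
$\eps$, there is a homeomorphism $\tilde h:M\to G\times\ell_2$ such
that $p\tilde h$ is a $\mathcal V$-map which is $\eps$-close to $p$.
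\end{prop}

Its proof requires only one elementary lemma on approximation.

\begin{lem}\label{approx}
Let $G$ be a complete metric space and $Y$ a topological space.
\begin{enumerate}
\item If $f:Y\to G$ is an $\mathcal S$-map, there is a control function
$\eps$ such that every map which is defined on a subset of $Y$ and is
$\eps$-close to $f$ is an $\mathcal S$-map.
\item Let $f_n:Y\to G$ be continuous maps and $\eps_n$ control
functions, $n\ge0$, such that $\eps_{n+1}\le\eps_n/2$ and $f_{n+1}$ is
$\eps_n/4$-close to $f_n$. Then $(f_n)$ converges uniformly to a
continuous map which is $\eps_n$-close to $f_n$ for every $n$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $\rho(z)$ be the supremum of the $r\in(0,1]$ such that
$f^{-1}(B(z,r))$ lies in a member of $\mathcal S$. This is a control
function. Let $g$ be $\rho/4$-close to $f$. If
$g(y)\in B(z,\rho(z)/4)$, then
$$d(f(y),z)<\tfrac14\rho(f(y))+\tfrac14\rho(z)
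\le\tfrac12\rho(z)+\tfrac14d(f(y),z),$$
so $f(y)\in B(z,2\rho(z)/3)$. Hence $g$ is an $\mathcal S$-map.

(2) If $f_i$ is $\eps_n$-close to $f_n$ for $n\le i<k$, then
$\eps_i(f_i(y))\le2^{n-i+1}\eps_n(f_n(y))$ for these $i$, and so
$$d(f_k(y),f_n(y))\le\sum_{i=n}^{k-1}2^{n-i-1}\eps_n(f_n(y))
\le\eps_n(f_n(y)).$$
By induction this holds for all $k\ge n$. Since $\eps_n\le2^{-n}$, the
assertion follows.
\end{proof}

\medskip
\begin{center}
{\bf Proof of Proposition \ref{shrinking}}
\end{center}

\noindent For $m=(x,v)\in M$ with $v\ne0$, put
$\pi(m)=(x,v/\|v\|)\in\partial M$. Every continuous function
$r:\partial M\to[1/2,1)$ determines a neighborhood of $\partial M$,
$$R(r)=\{m=(x,v)\in M: v\ne0,\ \|v\|\ge r(\pi(m))\}.$$
By continuity at the points of $\partial M$, given a continuous
$f:M\to G$ and a control function $\eps'$, we can choose $r$ so that
\begin{equation}\label{collar}
f|_{R(r)}\ \text{ is $\eps'$-close to }\ f\circ\pi ,
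\end{equation}
and then the same holds for all larger functions $r$.

Let $\Lambda(m)$ be the supremum of the $t\in(0,1]$ such that $B(m,t)$
lies in a member of $\mathcal V$. This is a control function on $M$.
For $x\in G$ and $(x,\theta)\in\partial M$ set
$$\eta_0(x)=\tfrac1{20}\Lambda(x,0),\qquad
\eta(x,\theta)=\tfrac1{20}\min_{0\le t\le1}\Lambda(x,t\theta).$$
Both functions are $1/20$-Lipschitz, and
$0<\eta(x,\theta)\le\eta_0(x)\le1/20$. Call a set
$T\subset\partial M$ {\em narrow} if $d(b,b')\le\eta(b)^3$ for all
$b,b'\in T$. The closed sets
$$B_n=\{b\in\partial M: n\,\eta(b)^2\le2\},\qquad n\ge1,$$
decrease and have empty intersection.

\smallskip
\noindent $\bullet$ {\em 1st step: a sequence of homeomorphisms.} Put
$f_0=p$ and $\eps_0=\min\{\eps,\eta_0\}$. Apply the hypothesis to
$\eps_0/4$, obtaining $h_1$ and $A$, and let $f_1=ph_1$. Then $f_1$
maps $\partial M$ homeomorphically onto the closed set $A$. Hence the
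sets $A_n=f_1(B_n)$ are closed, decreasing, and have empty
intersection. Moreover, every point of $G$ has a neighborhood whose
preimage in $\partial M$ is narrow. By Lemma \ref{approx}(1), applied
to $f_1\circ\pi$, and by \eqref{collar}, there is a set $R_1=R(r_1)$
such that the following holds for $f=f_1$:
\begin{enumerate}
\item[(I)] every point of $G$ has a neighborhood $W$ such that
$\pi(f^{-1}(W)\cap R_1)$ is narrow.
\end{enumerate}
We will define homeomorphisms $h_n:M\to G\times\ell_2$ which agree with
$h_1$ on $\partial M$, and sets $R_n=R(r_n)$ with $r_n<r_{n+1}$ and
$r_n\ge1-2^{-n}$. Consider the conditions
\begin{enumerate}
\item[(II$_i$)] $f$ separates $M\setminus R_i$ from
$R_{i+1}\cap\pi^{-1}(B_i)$.
\end{enumerate}
Suppose that $h_n$ and $R_n$ have been defined, and that $f_n=ph_n$
satisfies (I) and (II$_i$) for all $i<n$. By Lemma \ref{approx}(1)
there is a control function $\eps_n\le\eps_{n-1}/2$ such that these
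conditions hold for every map which is $\eps_n$-close to $f_n$. Apply
the avoidability of $A$ to the set $C=A_n$, the neighborhood $h_n(R_n)$
and the function
$$\min\big\{\eps_n/4,\ \big(1/n-\dist(\cdot,A_n)\big)^+\big\}.$$
We get a homeomorphism $j_n$, and we put $h_{n+1}=j_nh_n$. (If $A_n$ is
empty we take $j_n$ to be the identity, and (II$_n$) will be trivial.)
The map $f_{n+1}=ph_{n+1}$ is $\eps_n/4$-close to $f_n$, and the
closure $E$ of $f_{n+1}(M\setminus R_n)$ misses $A_n=f_{n+1}(B_n)$. By
\eqref{collar} we can choose $r_{n+1}$, as close to $1$ as required, so
that
$$d\big(f_{n+1}(m),f_{n+1}(\pi(m))\big)\le
\tfrac12\dist\big(f_{n+1}(\pi(m)),E\big)
\quad\text{for } m\in R_{n+1}\cap\pi^{-1}(B_n).$$
If the images of a sequence of such points $m$ converged to $z\in E$,
then so would the points $f_{n+1}(\pi(m))\in A_n$, which is impossible.
Thus $f_{n+1}$ satisfies (II$_n$), and the induction is complete.

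\smallskip
\noindent $\bullet$ {\em 2nd step: the infinite composition.} By Lemma
\ref{approx}(2), the maps $f_n$ converge to a map $f$ which is
$\eps_0$-close to $p$ and satisfies (I) and all the conditions
(II$_i$). The open sets
$$U_n=\{z\in G:\dist(z,A_n)>1/n\}$$
increase and cover $G$, and $j_i$ is the identity on $U_n\times\ell_2$
for $i\ge n$. Therefore the formula
$$\psi=h_n^{-1}=h_1^{-1}j_1^{-1}\cdots j_{n-1}^{-1}
\quad\text{on } U_n\times\ell_2$$
defines an open embedding $\psi:G\times\ell_2\to M$. Given $m\in M$,
the point $f(m)$ lies in some $U_n$, so $f_k(m)\in U_k$ for all large
$k$. For such $k$ we have $\psi(h_k(m))=m$. Hence $\psi$ is onto, and
$h=\psi^{-1}$ is a homeomorphism with $ph=f$.

\smallskip
\noindent $\bullet$ {\em 3rd step: a radial homeomorphism.} Put
$r_0=0$. Define $\lambda:M\to[0,\infty]$ by requiring, for each
$b=(x,\theta)\in\partial M$, that $t\mapsto\lambda(x,t\theta)$ take the
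value $n$ at $t=r_n(b)$, be affine between consecutive such points, and
be infinite at $t=1$. Then $R_n=\{\lambda\ge n\}$. For $m=(x,v)$ with
$v\ne0$ let
$$\mu(m)=\eta_0(x)\min\{\lambda(m),1\}+\eta(\pi(m))(\lambda(m)-1)^+,
\qquad
\Theta(m)=\Big(x,\ \frac{\mu(m)}{1+\mu(m)}\,\frac{v}{\|v\|}\Big),$$
the first fraction being $1$ when $\mu=\infty$, and let
$\Theta(x,0)=(x,0)$.

The map $\Theta$ is an increasing bijection on each radius. It is a
homeomorphism of $M$. This is clear where $0<\|v\|<1$. Near $v=0$ it
follows from $\|v\|\le\lambda\le2\|v\|$. At $\partial M$ it follows
because each $R_n$ is a neighborhood of $\partial M$ and $r_n\to1$
uniformly.

Set $\tilde h=h\Theta^{-1}$. Since $p\Theta=p$, the map
$p\tilde h=f\Theta^{-1}$ is $\eps$-close to $p$. It remains to find,
for each $z\in G$, a neighborhood $W$ such that $T=f^{-1}(W)$ is mapped
by $\Theta$ into a member of $\mathcal V$.

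Start with $W\subset B(z,\eta_0(z))$ as in (I). If $T$ meets $R_1$, fix
a point $b_*=(x_*,\theta_*)$ of $\pi(T\cap R_1)$, put
$\eta_*=\eta(b_*)$, and let $N$ be an integer with
$\eta_*^{-2}+1\le N\le\eta_*^{-2}+2$. Every $b\in\pi(T\cap R_1)$
satisfies
\begin{equation}\label{narrow}
d(b,b_*)\le\eta_*^3,\qquad |\eta(b)-\eta_*|\le\eta_*^3 ,
\end{equation}
and so belongs to $B_N$. Using (II$_1$), \dots, (II$_N$), and keeping
$b_*$ fixed, we shrink $W$ so that
\begin{equation}\label{steps}
T\cap R_{n+1}\ne\emptyset\ \Longrightarrow\ T\subset R_n
\qquad(1\le n\le N).
\end{equation}

Assume first that $T$ misses $R_2$; this includes the case in which it
misses $R_1$. For $m=(x,v)\in T$ we have
$d(x,z)\le\eta_0(x)+\eta_0(z)$, whence $d(x,z)\le3\eta_0(z)$ and
$\eta_0(x)\le2\eta_0(z)$. The second coordinate of $\Theta(m)$ has norm
at most $2\eta_0(x)$. So $\Theta(T)$ lies within distance
$7\eta_0(z)<\Lambda(z,0)$ of $(z,0)$, and we are done.

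Assume now that $T$ meets $R_2$, so that $T\subset R_1$ by
\eqref{steps}. If $T\subset R_N$, then
$\mu\ge(N-1)\eta_*/2\ge1/(2\eta_*)$ on $T$, so $\mu/(1+\mu)$ is within
$2\eta_*$ of $1$. Otherwise there is $n<N$ with $T\subset R_n$ and
$T\not\subset R_{n+1}$. By \eqref{steps} we have $n\le\lambda<n+2$ on
$T$, and \eqref{narrow} gives
$$\big|\mu(m)-\eta_0(x_*)-(n-1)\eta_*\big|\le
\eta_*^3+2\eta(\pi(m))+N\eta_*^3\le4\eta_*\qquad(m\in T).$$
In both cases there is $t_*\in[0,1]$ such that $\mu/(1+\mu)$ is within
$4\eta_*$ of $t_*$ on $T$. By \eqref{narrow}, $\Theta(T)$ lies within
distance $5\eta_*<\Lambda(x_*,t_*\theta_*)$ of $(x_*,t_*\theta_*)$.
Hence it is contained in a member of $\mathcal V$. \qed

\medskip

The second half of the proof consists in checking the hypothesis of
Proposition \ref{shrinking}.

\begin{prop}\label{existence}
Let $G$ be a group with a complete invariant metric in which none of
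the sets $N_a$ is totally bounded. Then, for every control function
$\eps$ on $G$, there are a closed avoidable set $A\subset G$ and a
homeomorphism $h:M\to G\times\ell_2$ such that $ph$ is $\eps$-close to
$p$ and $h(\partial M)=A\times\{0\}$.
\end{prop}

We prepare the proof with four lemmas, in all of which $G$ is as in the
Proposition. The invariance of the metric will be used through the
relations
$$d(xy,x'y')\le d(x,x')+d(y,y'),\qquad d(x^{-1},y^{-1})=d(x,y).$$
In particular, an infinite product $w_0w_1w_2\cdots$ converges if
$\sum|w_c|<\infty$.

\begin{lem}\label{paths}
For every $a>0$ there are $\delta\in(0,a]$ and a continuous path
$\gamma:[0,\infty)\to G$, with $\gamma(0)=e$ and $|\gamma|\le a$, such
that for every compact set $K$ we have $\dist(\gamma(s),K)>\delta$ for
all sufficiently large $s$.
\end{lem}
\begin{proof}
For each $t>0$ there is $\omega(t)\in(0,t]$ such that no compact set is
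within distance $\omega(t)$ of all the points of $N_t$. Put
$\omega_1=\omega(a/2)$ and $\omega_2=\omega(\omega_1/6)$. Choose points
$v_n\in N_{a/2}$ at mutual distances greater than $\omega_1$, and let
$I_n$ be the image of a path from $v_n$ to $v_{n+1}$ in
$\{|x|\le a/2\}$. Then choose inductively $u_n\in N_{\omega_1/6}$ at
distance greater than $\omega_2$ from the compact set
$\bigcup_{k<n}u_kI_kI_n^{-1}$. The sets $u_nI_n$ are at mutual
distances at least $\omega_2$. Let $J_n$ be the image of a path from
$e$ to $u_n$ in $\{|x|\le\omega_1/6\}$.

The path $\gamma$ first goes from $e$ to $v_1$ in $\{|x|\le a/2\}$. It
then goes from each $v_n$ to $v_{n+1}$ through $J_nv_n$, $u_nI_n$ and
$J_nv_{n+1}$, in this order. Clearly $|\gamma|\le a$. A compact set is
within distance $\omega_1/3$ of only finitely many points $v_n$, and
within distance $\omega_2/4$ of only finitely many sets $u_nI_n$. So
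$\delta=\omega_2/4$ has the required property.
\end{proof}

Using Lemma \ref{paths}, we fix once and for all paths $\gamma_c$,
$c=0,1,2,\dots$, with associated constants $a_c\ge\delta_c$, such that
$a_{c+1}\le\delta_c/10$. Then
\begin{equation}\label{sums}
\sum_{i\ge c}2a_i\le\tfrac{20}{9}a_c,\qquad
\sum_{i>c}2a_i\le\tfrac29\delta_c .
\end{equation}
We put $\gamma_c(s)=e$ for $s<0$. Let $G_0$ be the closed subgroup
generated by the images of all these paths. It is separable, so there
are nonempty finite sets $F_1\subset F_2\subset\cdots$ whose union is
dense in $G_0$. Put $\tau_m=\delta_{2m+1}/10$ for $m\ge0$. The next
lemma is what allows $G$ to be nonseparable.

\begin{lem}\label{levels}
For each $m\ge0$ there is a continuous function $L_m:G\to[1,\infty)$
with the following property. For every $z\in G$ there are an open set
$V=VG_0$ containing $z$ and a point $o\in G$ such that
$$\dist(x,oF_n)<\tau_m\quad\text{for all $x\in V$ and all integers }
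n\ge L_m(x).$$
\end{lem}
\begin{proof}
The space of cosets $xG_0$ is metrized by the distance between cosets.
Take a locally finite open cover $(V_\alpha)$ of this space by nonempty
sets of diameter less than $\tau_m$, and choose $o_\alpha$ with
$o_\alpha G_0\in V_\alpha$. If $xG_0\in\overline{V_\alpha}$, then
$\dist(x,o_\alpha F_n)<\tau_m$ for some $n$, and this inequality
persists near $x$. Let $n(x)$ be the least $n$ for which it holds for
all $\alpha$ with $xG_0\in V_\alpha$. By local finiteness, the function
$n(\cdot)$ is locally bounded. Let $L_m$ be a continuous function
dominating it. Given $z$, choose $\alpha$ with $zG_0\in V_\alpha$, and
take $V=\{x:xG_0\in V_\alpha\}$ and $o=o_\alpha$.
\end{proof}

\begin{notation}
{\em For $c\ge0$, $\ell\ge0$ and $n\in\N$ we consider the compact sets
\begin{gather*}
\Gamma_c(\ell)=\gamma_c([0,\ell])^{-1}\gamma_c([0,\ell]),\qquad
\Pi_{c,n}=\Gamma_0(n)\Gamma_1(n)\cdots\Gamma_{c-1}(n),\\
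K_{c,n}=\Pi_{c,n}^{-1}F_n^{-1}F_n\Pi_{c,n},
\end{gather*}
where $\Pi_{0,n}=\{e\}$. The set $K_{c,n}$ involves only the paths
preceding $\gamma_c$. So we may reparametrize
$\gamma_0,\gamma_1,\dots$ in turn, without changing their images, in
such a way that
\begin{equation}\label{far}
\dist\big(\gamma_c(\ell),K_{c,\lceil\ell\rceil}\big)>\delta_c
\qquad\text{for all }\ell\ge1 .
\end{equation}
We say that a point $y\in G$ has a {\em mark of height $\ell$ at place
$m$} if it can be written as $y=xw_0w_1w_2\cdots$, where $w_c\in G_0$
and $|w_c|\le2a_c$ for all $c$, and
\begin{enumerate}
\item[(i)] $L_m(x)\le\ell$;
\item[(ii)] $w_c\in\Gamma_c(\ell)$ for all $c\le2m+1$;
\item[(iii)] $w_c=\gamma_c(\ell)$ for at least one $c\in\{2m,2m+1\}$.
\end{enumerate}
The mark is {\em positive} if
$(w_{2m},w_{2m+1})=(\gamma_{2m}(\ell),e)$, and {\em negative} if
$(w_{2m},w_{2m+1})=(e,\gamma_{2m+1}(\ell))$.}
\end{notation}

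The key point is that marks can be read off from the product alone.

\begin{lem}[The reading lemma]\label{reading}
For every $m\ge0$, every $z\in G$ has a neighborhood $W$ such that
\begin{enumerate}
\item the heights of the marks at place $m$ of the points of $W$ are
bounded;
\item $W$ does not contain both a point with a positive mark and a
point with a negative mark at place $m$.
\end{enumerate}
\end{lem}
\begin{proof}
Take $V$ and $o$ from Lemma \ref{levels}, and let
$W=V\cap B(z,\tau_m)$. Let $y=xw_0w_1\cdots\in W$ have a mark of height
$\ell$ at place $m$. Put $n=\lceil\ell\rceil$, and let $c$ be as in
(iii). By \eqref{sums} we can write
$$y=x\,u\,\gamma_c(\ell)\,v,\qquad u\in\Pi_{c,n},\quad
|v|\le\tfrac29\delta_c .$$
Since $x\in yG_0\subset V$, we have $\dist(x,oF_n)<\tau_m$. Note also
that $\tau_m\le\delta_c/10$.

(1) If $\ell\ge L_m(z)$, then $\dist(y,oF_n)<2\tau_m$, so $x^{-1}y$ is
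within $3\tau_m$ of $F_n^{-1}F_n$. Hence
$\gamma_c(\ell)=u^{-1}x^{-1}yv^{-1}$ is within
$3\tau_m+\frac29\delta_c<\delta_c$ of $K_{c,n}$, contrary to
\eqref{far}. Therefore $\ell<L_m(z)$.

(2) Suppose that $y$ and $y'=x'w_0'w_1'\cdots$ belong to $W$ and have
marks of opposite signs, of heights $\ell$ and $\ell'$. By symmetry we
may assume that $\ell\ge\ell'$. With $c$ and $n$ as above we have
$w_c'=e$, so
$$y'=x'u'v',\qquad u'\in\Pi_{c,n},\quad |v'|\le\tfrac29\delta_c ,$$
and $\dist(x',oF_n)<\tau_m$. It follows that
$$d\big(\gamma_c(\ell),u^{-1}x^{-1}x'u'\big)
=d\big(xu\gamma_c(\ell),x'u'\big)
\le d(y,y')+|v|+|v'|\le2\tau_m+\tfrac49\delta_c .$$
As $x^{-1}x'$ is within $2\tau_m$ of $F_n^{-1}F_n$, we obtain
$$\dist(\gamma_c(\ell),K_{c,n})\le4\tau_m+\tfrac49\delta_c<\delta_c,$$
which again contradicts \eqref{far}.
\end{proof}

We next construct homeomorphisms that write marks. Let $P$ be the
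countable product of lines with coordinates $t$ and $s_c,r_c$
($c\ge0$). The obvious shear $(x,g)\mapsto(x\gamma_c(s_c),g)$ of
$G\times P$ cannot be cut off simply by making $s_c$ depend on $x$,
because this may destroy injectivity. We localize it by the familiar
device of taking a commutator.

\begin{lem}[The writing lemma]\label{writing}
Let $\eps:G\to[0,1]$ be $1$-Lipschitz. There is a homeomorphism $k$ of
$G\times P$ such that, if $k(x,g)=(z,g')$, then:
\begin{enumerate}
\item $d(z,x)\le\eps(x)/4$, and $(z,g')=(x,g)$ if $\eps(x)=0$ or
$t\ge1$;
\item $g'$ differs from $g$ only in the coordinates $r_c$; the change
in $r_c$ is at most $2$, and depends only on $x$, $t$ and the
coordinates $s_i,r_i$ with $i\le c$;
\item if all $s_c\ge0$, then $z=xw_0w_1\cdots$ with
$w_c\in\Gamma_c(s_c)$; moreover $w_c=\gamma_c(s_c)$ whenever $t=r_c=0$
and $\eps(x)\ge30a_c$.
\end{enumerate}
\end{lem}
\begin{proof}
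Let $\beta(r)=(1-|r|)^+$. Choose continuous functions
$\varphi_c:G\to[0,1]$ equal to $0$ where $\eps\le10a_c$ and to $1$
where $\eps\ge20a_c$. Let $\alpha_c$ be the homeomorphism of
$G\times P$ which adds $2\varphi_c(x)$ to the coordinate $r_c$, and put
$$\sigma_c(x,g)=\big(x\,\gamma_c(s_c\beta(r_c)\beta(t)),\,g\big),\qquad
k_c=\sigma_c\alpha_c\sigma_c^{-1}\alpha_c^{-1}.$$
The homeomorphism $k_c$ changes $r_c$ by at most $2$, leaves the other
coordinates of $g$ unchanged, and multiplies $x$ on the right by an
element of $\Gamma_c(|s_c|)$, which is of size at most $2a_c$. It fixes
$(x,g)$ if $t\ge1$ or $\eps(x)\le9a_c$. If $\eps(x)\ge21a_c$, then
\begin{equation}\label{deep}
k_c(x,g)=(x\,\xi_c(g),g),\qquad
\xi_c(g)=\gamma_c\big(s_c\beta(r_c-2)\beta(t)\big)^{-1}
\gamma_c\big(s_c\beta(r_c)\beta(t)\big),
\end{equation}
and $\xi_c(g)=\gamma_c(s_c)$ when $t=r_c=0$.

Define $k=\lim_c k_c\cdots k_1k_0$. The first coordinate converges
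uniformly, and each coordinate in $P$ is changed at most once, so $k$
is continuous. If $\eps(x)>0$ and $c$ is the first index with
$\eps(x)>9a_c$, then $k_0,\dots,k_{c-1}$ fix $(x,g)$. By \eqref{sums},
all the partial compositions move $x$ by at most
$\frac{20}9a_c<\eps(x)/4$. Properties (1), (2) and (3) follow.

It remains to see that $k$ has a continuous inverse. Fix $N$. The tail
$k'=\lim_c k_c\cdots k_N$ moves the first coordinate by less than
$3a_N$. By \eqref{deep}, wherever $\eps(x)\ge24a_N$ it coincides with
the shear $(x,g)\mapsto(x\xi(g),g)$, where
$\xi=\xi_N\xi_{N+1}\cdots$ is continuous. Hence a point $(z,g)$ with
$\eps(z)>27a_N$ has exactly one preimage under $k'$, namely
$(z\xi(g)^{-1},g)$. Since $k=k'k_{N-1}\cdots k_0$ and $N$ is arbitrary,
$k^{-1}$ is well defined and continuous on $\{\eps>0\}\times P$.

If $\eps(z)=0$, then by (1) the only preimage of $(z,g)$ is itself.
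Suppose that $k(x_n,g_n)\to(z,g)$. By (1), $\eps(x_n)\to0$ and
$x_n\to z$. For each $c$, the maps $k_0,\dots,k_c$ fix $(x_n,g_n)$ when
$n$ is large, and so $g_n\to g$. Thus $k^{-1}$ is continuous at $(z,g)$
as well.
\end{proof}

\medskip
\begin{center}
{\bf Proof of Proposition \ref{existence}}
\end{center}

\noindent{\bf Part I.} We construct $h$ and $A$.

The set $S$ is a $Z$-set in $D$, and $\R^{\N}\times\{0\}$ is a $Z$-set
in $\R^{\N}\times P$. By (H1) and (H3) we may therefore identify
$$M=Y\times P,\qquad \partial M=Y\times\{0\},\qquad\text{where }
Y=G\times\R^{\N},$$
without altering the projection onto $G$. Write the points of $Y$ as
$y=(x,q)$, with $q=(q_0,q_1,\dots)$. Let $k$ be given by Lemma
\ref{writing} for the control function $\eps$, and put
$$\ell_m(y)=\max_{i\le m}\max\{L_i(x),|q_i|\}.$$
Given continuous functions $\chi_m:Y\to[-1,1]$, $m\ge0$, let
$\kappa(y)\in P$ have the coordinates $t=0$, $r_c=0$ and
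$$s_{2m}=\ell_m(y)\min\{1,1+\chi_m(y)\},\qquad
s_{2m+1}=\ell_m(y)\min\{1,1-\chi_m(y)\}.$$
Write $k(x,\kappa(y))=(f(y),\kappa'(y))$. By Lemma \ref{writing}(3):
\begin{enumerate}
\item[($*$)] if $\eps(x)\ge30a_{2m}$, then $f(y)$ has a mark of height
$\ell_m(y)$ at place $m$, which is positive if $\chi_m(y)=1$ and
negative if $\chi_m(y)=-1$.
\end{enumerate}

We choose the functions $\chi_m$ recursively. For even $m$, let
$\chi_m=1$. To each odd $m$ assign a triple $(\zeta,a,b)$, where $a<b$
are rationals and $\zeta$ is the name of one of the coordinates $q_i$,
or of a coordinate $s_c$ or $r_c$ with $c<2m$. We do this so that every
possible triple is assigned to infinitely many $m$. By Lemma
\ref{writing}(2), the value $\zeta(y)$ of this coordinate at
$(q,\kappa'(y))$ is a continuous function of $y$ which is already
determined by $\chi_0,\dots,\chi_{m-1}$. Let $\chi_m$ be a continuous
function equal to $-1$ where $\zeta\le a$ and to $1$ where
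$\zeta\ge b$.

Now define a homeomorphism $h'$ of $G\times\R^{\N}\times P$ by
$$h'(x,q,g)=(z,q,g'),\qquad\text{where } (z,g')=k(x,g+\kappa(x,q)).$$
Then $ph'$ is $\eps$-close to $p$, and
$h'(y,0)=(f(y),q,\kappa'(y))$. We claim that $f:Y\to G$ is a closed
embedding.

Suppose that $y\ne y'$ and $f(y)=f(y')$. Since $h'$ is injective, some
coordinate $\zeta$ takes different values at $y$ and $y'$. Hence
$\{\chi_m(y),\chi_m(y')\}=\{1,-1\}$ for infinitely many $m$. For large
such $m$, ($*$) contradicts Lemma \ref{reading}(2). So $f$ is
injective.

Suppose next that $f(y_n)\to z$, where $y_n=(x_n,q^n)$. By Lemma
\ref{writing}(1), the numbers $\eps(x_n)$ are bounded away from zero.
By ($*$) and Lemma \ref{reading}(1), the sequence $(\ell_m(y_n))_n$ is
bounded for every large $m$, and hence for every $m$. Together with
Lemma \ref{writing}(2), this shows that every coordinate of
$(q^n,\kappa'(y_n))$ is bounded. Thus $h'(y_n,0)$ has a convergent
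subsequence, and so does $y_n$. Therefore $f$ is a closed map, and the
claim is proved.

Let $A=f(Y)$. Then $A$ is closed, and $h'(\partial M)$ is the graph of
a continuous map $A\to\R^{\N}\times P$. Extend this map to $G$ by
Tietze's theorem, coordinate by coordinate, and subtract the extension
in each fiber. Then identify $\R^{\N}\times P$ with $\ell_2$ by a
homeomorphism sending $0$ to $0$. We obtain a homeomorphism
$h:M\to G\times\ell_2$ with $ph=ph'$ and $h(\partial M)=A\times\{0\}$.
By ($*$), every point of $A$ has a positive mark at all sufficiently
large even places.

\medskip

\noindent{\bf Part II.} We show that $A$ is avoidable.

Let $C$, $R$ and $\eps$ now be as in the definition of avoidability. We
may assume that $C$ is nonempty and that $R$ is open, with nonempty
complement $R^c$. The function
$$\rho(x)=\tfrac12\min\Big\{1,\
\max\big\{\dist((x,0),R^c),\ \dist(x,A)\big\}\Big\}$$
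is a control function, and we may assume that $\eps\le\rho$. Let $k$ be
given by Lemma \ref{writing} for this $\eps$. Let $\nu(x)\in P$ have
the coordinates
$$t=0,\qquad r_c=0,\qquad s_{2m}=0,\qquad
s_{2m+1}=\max_{i\le m}L_i(x),$$
and put $\Phi(x)=pk(x,\nu(x))$. The point $\Phi(x)$ has a negative mark
at each place $m$ with $\eps(x)\ge30a_{2m}$.

The closure of $\Phi(G)$ misses $C$. Indeed, suppose that
$\Phi(x_n)\to z\in C$. Since $\eps(z)>0$, the numbers $\eps(x_n)$ are
eventually bounded away from zero. So there is an even place at which
$z$ has a positive mark and all but finitely many $\Phi(x_n)$ have a
negative mark. This contradicts Lemma \ref{reading}(2).

By (H1) we can identify $P$ with the Hilbert space $H=\R\oplus\ell_2$
in such a way that $t$ remains the first coordinate. We also identify
the second factor of $G\times\ell_2$ isometrically with $H$. By
continuity there is a control function $\rho'$ such that
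$$d\big(pk(x,g),\Phi(x)\big)\le\tfrac12\dist(\Phi(x),C)$$
on the tube $\Omega=\{(x,g):\|g-\nu(x)\|\le\rho'(x)\}$. It follows that
the closure of $pk(\Omega)$ also misses $C$.

We now turn the fibers inside out, so that the exterior of a small ball
goes into this tube. Let $\Delta:H\to H\setminus\{0\}$ be as in (H2),
and let $I(v)=v/\|v\|^2$. The homeomorphism $\Delta^{-1}I\Delta$ of $H$
maps $\{\|v\|\ge1\}$ into the closed unit ball, and sends $0$ to a
vector of norm greater than $2$. Composing it with a linear isometry,
we get a homeomorphism $J$ of $H$ which maps $\{\|v\|\ge1\}$ into the
closed unit ball and satisfies $t(J(0))>2$. Let $e_t$ be the unit
vector of the $t$-axis, and put
$$\alpha(x,v)=\big(x,\ \nu(x)+\rho'(x)w+(t(w)-1)^+e_t\big),\qquad
\text{where } w=J(v/\rho(x)).$$
This is a homeomorphism of $G\times H$ with $p\alpha=p$. It maps
$\{(x,v):\|v\|\ge\rho(x)\}$ into $\Omega$, and it maps $G\times\{0\}$
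into the set $\{t\ge1\}$, on which $k$ is the identity. Hence
$j=\alpha^{-1}k\alpha$ satisfies (a) and (b).

To check (c), split $R^c$ into two parts. The points with
$\|v\|\ge\rho(x)$ are mapped by $pj=pk\alpha$ into $pk(\Omega)$, whose
closure misses $C$. For the remaining points we have
$\dist((x,0),R^c)\le\|v\|<\rho(x)$, which forces
$\rho(x)\le\frac12\dist(x,A)$. Suppose that $(x_n,v_n)$ are points of
this second kind and that $pj(x_n,v_n)\to z\in A$. Since
$$d(pj(x_n,v_n),x_n)\le\rho(x_n)\le\tfrac12\dist(x_n,A),$$
we get $\dist(x_n,A)\to0$, $x_n\to z$ and $\rho(x_n)\to0$. This is
impossible, because $\rho(z)>0$. So (c) holds, and $A$ is avoidable.
\qed

\medskip

\noindent The two Propositions can now be put together.

\medskip
\begin{center}
{\bf Proof of Theorems \ref{main} and \ref{groups}}
\end{center}

\noindent We begin with Theorem \ref{groups}. Obviously (3) implies
(1). If (1) holds, then $e$ lies in a closed subset of $G$ homeomorphic
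to $\ell_2$. Each $N_a$ contains the image of a small closed ball of
$\ell_2$, which is closed in $G$ and not compact. Since $G$ is
complete, $N_a$ is not totally bounded. Thus (1) implies (2).

Assume (2), and put $Z=G\times\ell_2$. Since $D$ is homeomorphic to
$\ell_2$, Propositions \ref{shrinking} and \ref{existence} show that,
for every open cover $\mathcal V$ of $Z$ and every control function
$\eps'$, there is a homeomorphism $h$ of $Z$ onto itself such that $ph$
is a $\mathcal V$-map which is $\eps'$-close to $p$.

For $n\ge1$ let $\mathcal V_n$ be the cover of $Z$ by its open balls of
radius $1/n$. Let $H_0$ be the identity of $Z$, and let
$\eps_0\le\eps$ be a control function. Suppose that a homeomorphism
$H_n$ of $Z$ and a control function $\eps_n$ have been chosen. Apply
the preceding statement to $H_n(\mathcal V_{n+1})$ and $\eps_n/4$, and
put $H_{n+1}=hH_n$. Then $pH_{n+1}$ is a $\mathcal V_{n+1}$-map which
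is $\eps_n/4$-close to $pH_n$. By Lemma \ref{approx}(1), we can choose
$\eps_{n+1}\le\eps_n/2$ so that every map which is $\eps_{n+1}$-close
to $pH_{n+1}$ is a $\mathcal V_{n+1}$-map.

By Lemma \ref{approx}(2), the maps $pH_n$ converge uniformly to a
continuous map $f:Z\to G$ which is $\eps_0$-close to $p$ and is a
$\mathcal V_n$-map for every $n$. The last property implies that $f$ is
injective, and that a sequence in $Z$ is Cauchy whenever its image
under $f$ converges. As $Z$ is complete, $f$ is a closed embedding. Its
image is dense, because $f$ is a uniform limit of surjections. Hence
$f$ is a homeomorphism of $G\times\ell_2$ onto $G$, and (3) holds.

A locally connected complete metric space is locally path connected. So
if $G$ is locally connected, every $N_a$ is a neighborhood of $e$, and
(2) holds unless $G$ is locally compact. This completes the proof of
Theorem \ref{groups}.

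Finally, the additive group of an $F$-space has a complete invariant
metric. It is locally path connected, since the origin has a base of
balanced neighborhoods, and it is locally compact only in finite
dimensions. Theorem \ref{main} follows. \qed

\end{document}
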